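\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\udim}{\overline{\dim}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\logit}{logit}

\title[Short proofs for intermediate coverings]
{Short Proofs for Intermediate Coverings, Brownian Images, and Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We give short proofs of the three main theorems of Zhao, Zhao, Zhou, and
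Zang on intermediate coverings. For perturbed spectra of the ReLU tangent
kernel, a moment bound for Brownian occupation counts replaces the energy
method and gives the almost-sure thresholds at all real scales. For Cantor
sets with delayed contractions, type classes give both halves of the entropy
formula, and a relative-entropy identity reduces the analytic branch to a
problem in two variables. The quasi-Assouad projection criterion for measures
follows from an estimate for a single ball.
\end{abstract}
\maketitle

\section{Introduction}

We reprove Theorems~1--3 of \cite{ZZZZ}, each at full strength and without
assuming any result of that paper.

\subsection{Covering costs and notation}

Let $F\subset\R$ be bounded, $0<r<1$, $0<\theta\le1$, and $s>0$. Call an
interval $U$ \emph{admissible} if $r\le|U|\le r^\theta$, and let
$S^s_{r,\theta}(F)$ be the infimum of $\sum_i|U_i|^s$ over covers of $F$ by
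admissible intervals. A family $(G_r)$ has \emph{threshold} $D$ if
$S^s_{r,\theta}(G_r)$ tends to $\infty$ for $0<s<D$ and to $0$ for $s>D$, as
$r\downarrow0$ through all real values. If a fixed set has threshold $D$, its
lower and upper intermediate dimensions $\ldim_\theta$, $\udim_\theta$
\cite{FFK} both equal $D$. For $\theta=1$ these are the box dimensions.

Since $S^t_{r,\theta}\le r^{\theta(t-s)}S^s_{r,\theta}$ for $s<t$, it is enough
to work at one exponent:
\begin{equation}\label{eq:critical}
 S^D_{r,\theta}(G_r)=r^{o(1)}\quad\Longrightarrow\quad
 (G_r)\text{ has threshold }D.
\end{equation}
For upper bounds, cover a set by one interval if its diameter is at most
$r^\theta$, and by intervals of length $r^\theta$ otherwise. This gives
\begin{equation}\label{eq:cover}
 S^s_{r,\theta}(F)\le r^s+\ell^s+2\ell r^{-\theta(1-s)}
 \qquad\text{if }\operatorname{diam}F\le\ell.
\end{equation}
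For lower bounds, if $\nu$ is a probability measure on $F$, then
\begin{equation}\label{eq:mass}
 \nu(U)\le C|U|^s\text{ for all admissible }U
 \quad\Longrightarrow\quad S^s_{r,\theta}(F)\ge1/C.
\end{equation}

\subsection{Main results}

Let $\sigma$ be the uniform probability measure on $S^2$, let $P_\ell$ be the
Legendre polynomials, and put
\[
 \mathcal K(t)=\frac{\sqrt{1-t^2}+2t(\pi-\arccos t)}{\pi},\qquad
 w_\delta(x)=1+\delta P_2(x_3),\qquad 0<\delta<1/2.
\]
The set $\mathcal E_\delta$ consists of $0$ and the positive eigenvalues of the
integral operator with kernel $\mathcal K(x\cdot y)$ on $L^2(w_\delta\sigma)$.
Let $B$ be a standard Brownian motion.

\begin{maintheorem}[Spectral families and their Brownian images]\label{main:A}
Let $\beta\in\{1,2\}$. For $0<\theta\le1$, the family $\mathcal E_{r^\beta}$
has threshold $\theta/(3+\theta)$. Almost surely, for all $0<\theta\le1$ at
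once, $B(\mathcal E_{r^\beta})$ has threshold $D^{(\beta)}(\theta)$, where
$D^{(2)}(\theta)=2\theta/(3+2\theta)$, the two thresholds agree for
$\theta\ge3/4$, and
\[
 D^{(1)}(\theta)=\frac{3+10\theta-\sqrt{9+60\theta+4\theta^2}}{12\theta}
 >D^{(2)}(\theta)\qquad(0<\theta<3/4).
\]
In particular, $D^{(1)}(1/2)=(4-\sqrt{10})/3$, $D^{(2)}(1/2)=1/4$, and
$D^{(1)}(1)=D^{(2)}(1)=2/5$.
\end{maintheorem}

In \cite[Theorem~1]{ZZZZ}, subcritical divergence for the images holds almost
surely along a prescribed geometric sequence, and in probability at other
scales. Theorem~\ref{main:A} implies both statements. It also settles, for
these two families, the question on all real scales in
\cite[Section~12]{ZZZZ}.

Next let $0<\beta<1$ and $M\ge100$. Starting from $[0,1]$, place the intervals
$I_{\omega0}$, $I_{\omega1}$ at the two ends of $I_\omega$, where for
$\omega\in\{0,1\}^n$
\[
 |I_\omega|=M^{-n}2^{S_{\lfloor\beta n\rfloor}(\omega)-\beta S_n(\omega)},
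 \qquad S_k(\omega)=\omega_1+\dots+\omega_k.
\]
A child is at most $2/M$ times as long as its parent, so the intervals of one
generation are disjoint. Let $E$ be the limit set. Write
\[
 \lambda=\log M,\quad c=\log2,\quad a=\lambda-\beta c,\quad
 b=\lambda+\beta c,\quad d_0=c/\lambda.
\]
A \emph{profile} is a measurable function $f:[0,2/a]\to[0,1]$. With
$h(x)=-x\log x-(1-x)\log(1-x)$, set
\[
 A_f(t)=\int_0^th(f),\qquad
 L_f(t)=\lambda t+c\beta\int_0^tf-c\int_0^{\beta t}f,\qquad
 d_\theta=\sup_f\min_{\theta\le L_f(t)\le1}\frac{A_f(t)}{L_f(t)}.
\]
Finally, put $\chi=c^3\beta(1-\beta)/(4\lambda^2)$ and
$\theta_*=\beta/(1-2\chi)$.

\begin{maintheorem}[Cantor dimensions]\label{main:B}
The following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For $0<\theta\le1$ the supremum is attained, and
$\ldim_\theta E=\udim_\theta E=d_\theta$.
\item For $0<\theta<1$ we have $d_0<d_\theta<\dim_BE$. As
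$\theta\downarrow0$, $d_\theta-d_0\asymp(\log(1/\theta))^{-2}$.
\item For $\theta_*\le\theta<1$ the maximizer, rescaled to terminal time one,
is unique up to null sets and is a step function with four steps. On
$(\theta_*,1)$ the function $d_\theta$ is real analytic, strictly increasing,
and strictly concave.
\item For every $\eps>0$, $d_\theta$ is analytic on $[\eps,1]$ outside a finite
set. It is not analytic on all of $(0,1)$.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem~2]{ZZZZ}, part (iii) is stated for
$\theta\ge\theta_{\mathrm{loc}}$, where
\[
 \theta_{\mathrm{loc}}=\min\left\{
 \frac{\beta\lambda+c\beta^2(1-\beta)}{\lambda-c\beta(1-\beta)^2},\
 \frac{\beta(1-\chi)+\chi\sqrt{\beta(1+\beta-2\chi)}}{1-2\chi}\right\}.
\]
This range is contained in ours. Indeed,
$\theta_*\le\beta(1+4\chi)<\beta(1+d_0\beta(1-\beta))$, which is less than $1$
and less than the first entry. The numerator of the second entry exceeds
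$\beta$, so that entry also exceeds $\theta_*$.

The last result concerns the projections $\mu_V=(P_V)_\#\mu$ of a measure onto
subspaces $V\in G(n,m)$. Let $\gamma$ be the invariant probability measure on
$G(n,m)$. Section~\ref{sec:measures} recalls the dimensions involved.

\begin{maintheorem}[Projections of measures]\label{main:C}
Suppose that $1\le m<n$ and that $\mu\ne0$ is a finite, compactly supported
Borel measure on $\R^n$ with $\dim_{qA}\mu\le m$. Then $\gamma$-almost every
$V$ satisfies $\ldim_\theta\mu_V=\ldim_\theta\mu$ and
$\udim_\theta\mu_V=\udim_\theta\mu$ for all $0<\theta\le1$.
\end{maintheorem}

\subsection{Relation to previous work}

The three theorems, including the explicit formulas, are due to \cite{ZZZZ}.
Only the proofs and the two extensions noted above are claimed here. The other
results of that paper, such as those on fractional Brownian motion and on the
location of the first transition, are not treated.

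For Theorem~\ref{main:A}, we keep from \cite{ZZZZ} the symmetrized operator, its
azimuthal sectors, and the choice of well-separated eigenvalues. The
Kato--Temple inequality \cite{Kato} replaces the Schur complement. Kac's moment
method \cite{FP}, with a union bound in the spirit of \cite{Kaufman}, replaces
the truncated energies, the general cluster theorem, and its max--min problem.
Head-and-tail covers for sequences and their random images come from
\cite{FFK,Falconer}. The decay of the unperturbed spectrum is in \cite{BM}.

The Cantor sets and their box dimension are from \cite{BBFLX}, and the method
of types was used for intermediate dimensions in \cite{BK}. From \cite{ZZZZ} we
take the averaging along delay orbits, the appeal to \cite{DM}, the recurrence
for mean frequencies, the four-step form of the optimizer, the quadratic
entropy bound used to locate its window, and the idea of continuing its branch
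to $\theta=0$. Uniform measures on type classes remove the concentration and
weak-$*$ compactness arguments. The identity \eqref{eq:KL} reduces the branch
to two variables, where we use Dinkelbach's treatment of ratios
\cite{Dinkelbach}. One localization lemma replaces two.

Theorem~\ref{main:C} answers a question in \cite{AMT}; for box and packing
dimensions of sets, see \cite{FFS}. The proof in \cite{ZZZZ}, and that of the
more general bounds in \cite{ZZZZ2}, use the window kernels of \cite{BFF} and
continuity in $\theta$. We need neither. Our single-ball average is the one
behind the dimension profiles of \cite{FH}; the corresponding potential also
occurs as an intermediate step in \cite{ZZZZ2}.

\subsection{Conventions and organization}

The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of scales and
indices, and $f\asymp g$ means that both inequalities hold. Constants may
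depend on the Brownian path in pathwise estimates. Notation is local to each
part. Parts~1, 2, and~3 prove Theorems~\ref{main:A}, \ref{main:B},
and~\ref{main:C}. The appendix computes the unperturbed spectrum.

\part{Perturbed spectra}
\section{Spectral clusters}

Let $T$ be the operator with kernel $\mathcal K(x\cdot y)$ on $L^2(\sigma)$. By
Appendix~\ref{app:relu}, it acts by $1/3$ on harmonics of degree one, by $0$ in
all other odd degrees, and by $a_m$ in degree $2m$, where
\begin{equation}\label{eq:am}
 a_0=\tfrac12,\qquad a_m\asymp(m+1)^{-3},\qquad
 a_m-a_{m+1}\ge\frac{a_m}{2m+2}.
\end{equation}

\begin{lemma}[Cluster geometry]\label{lem:clusters}
Apart from $0$ and at most three other values, $\mathcal E_\delta$ consists of
numbers $\mu_{m,k}=\mu_{m,k}(\delta)$, $m\ge0$, $|k|\le2m$, with
\begin{equation}\label{eq:width}
 |\mu_{m,k}(\delta)-a_m|\le\delta a_m,\qquad
 |\mu_{m,k}(\delta)-\mu_{m,k}(\delta')|\le|\delta-\delta'|.
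\end{equation}
If $J\ge1$ is an integer and $\delta J^2$ is less than a suitable absolute
constant, then for $J\le m,m',k,k'<2J$,
\begin{equation}\label{eq:sep}
 |\mu_{m,k}-\mu_{m',k'}|\gtrsim J^{-4}|m-m'|,\qquad
 |\mu_{m,k}-\mu_{m,k'}|\gtrsim\delta J^{-4}|k-k'|.
\end{equation}
\end{lemma}

\begin{proof}
The perturbed operator is $f\mapsto T(w_\delta f)$, so it has the same nonzero
eigenvalues as $C_\delta=T^{1/2}w_\delta T^{1/2}$. This operator preserves
parity and commutes with rotations about the $x_3$-axis. It has rank at most
three on odd functions, and it preserves the closed span $\mathcal H_k$ of the
normalized spherical harmonics $Y_{2m}^k$, $m\ge|k|/2$. List its eigenvalues on
$\mathcal H_k$ in decreasing order as $\mu_{m,k}$, $m\ge|k|/2$. Since
$(1-\delta)T\le C_\delta\le(1+\delta)T$ and
$\|C_\delta-C_{\delta'}\|\le|\delta-\delta'|$, the min--max principle gives
\eqref{eq:width}. With \eqref{eq:am}, this proves the first bound in
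\eqref{eq:sep}.

Let $J\le m,k<2J$ and $y=Y_{2m}^k$. The standard recurrence \cite{DLMF}
\[
 x_3Y_\ell^k=\alpha_{\ell+1}Y_{\ell+1}^k+\alpha_\ell Y_{\ell-1}^k,\qquad
 \alpha_\ell^2=(\ell^2-k^2)/(4\ell^2-1),
\]
shows that $P_2(x_3)y$ has only the degrees $2m$ and $2m\pm2$. It also gives
\[
 \rho:=\langle C_\delta y,y\rangle=a_m(1+\delta q_{m,k}),\qquad
 q_{m,k}=\frac{2m(2m+1)-3k^2}{(4m-1)(4m+3)}.
\]
Hence $\|(C_\delta-\rho)y\|^2\le\|(C_\delta-a_m)y\|^2\le\delta^2a_ma_{m-1}$.
By \eqref{eq:am} and \eqref{eq:width}, $\mu_{m,k}$ is the only spectral point of
$C_\delta|_{\mathcal H_k}$ within distance $g=a_m/(8m)$ of $\rho$. Both
operators $(C_\delta-\mu_{m,k})(C_\delta-\rho\pm g)$ are therefore nonnegative
on $\mathcal H_k$. Testing them on $y$ gives the Kato--Temple bound
\[
 |\mu_{m,k}-\rho|\le\|(C_\delta-\rho)y\|^2/g\lesssim\delta^2J^{-2}.
\]
Since $\delta a_m|q_{m,k}-q_{m,k'}|\gtrsim\delta J^{-4}|k-k'|$ and $\delta J^2$
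is small, the second bound in \eqref{eq:sep} follows.
\end{proof}

\section{Brownian images of the spectra}

\subsection{An occupation bound}

All spectra lie in $[0,1]$. We use L\'evy's modulus of continuity
\cite[Chapter~1]{MP}: almost surely,
\begin{equation}\label{eq:levy}
 |B(x)-B(y)|\lesssim\sqrt{w\log(e/w)}
 \qquad(x,y\in[0,1],\ |x-y|\le w\le1).
\end{equation}
Let $X=\{\mu_{m,k}(\delta):J\le m,k<2J\}$, let $\nu_{\delta,J}$ be the image
under $B$ of the uniform probability measure on $X$, and put
\[
 \psi_{\delta,J}(\ell)=J^{-2}+J^{-1}\min\{1,\ell\delta^{-1/2}J^{3/2}\}
 +\ell J^{3/2}.
\]

\begin{lemma}[Uniform occupation bound]\label{lem:occupation}
Let $\beta\in\{1,2\}$. Almost surely, for all sufficiently small $r$, all
$J\le2r^{-2/5}$, and all intervals $U$ with $r\le|U|\le1$,
\[
 \nu_{r^\beta,J}(U)\lesssim\log(1/r)\,\psi_{r^\beta,J}(|U|).
\]
\end{lemma}

\begin{proof}
First fix $\delta,J$ with $\delta J^2$ small, and an interval $U$ of length
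$\ell$. Write $\nu=\nu_{\delta,J}$ and $\psi=\psi_{\delta,J}(\ell)$. For
$x\in X\cup\{0\}$,
\begin{equation}\label{eq:row}
 J^{-2}\sum_{y\in X,\ y\ge x}\min\{1,\ell/\sqrt{y-x}\}\le C\psi.
\end{equation}
For $x\in X$, the three terms of $\psi$ account for $y=x$, for the other points
with the same $m$, and for the remaining points; use \eqref{eq:sep} and
$\sum_{i\le J}i^{-1/2}\le2\sqrt J$. For $x=0$, use $y\gtrsim J^{-3}$.

Expand $\nu(U)^j$ and order the times. Independence of increments and the bound
on the Gaussian density give, with $y_0=0$,
\[
 \E\,\nu(U)^j\le j!\,J^{-2j}\sum_{y_1\le\dots\le y_j}\
 \prod_{i=1}^j\min\{1,\ell/\sqrt{y_i-y_{i-1}}\}\le j!\,(C\psi)^j.
\]
Thus $\E\exp(\nu(U)/(2C\psi))\le2$, and
\begin{equation}\label{eq:tail}
 \Prob\{\nu(U)>12C\psi\log n\}\le2n^{-6}.
\end{equation}

Put $\rho_n=n^{-1/2}$. For large $n$, apply \eqref{eq:tail} with
$\delta=\rho_n^\beta$, with every $J\le3n^{1/5}$, and with each of the $O(n^3)$
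intervals whose endpoints lie in $\rho_n\mathbb Z\cap[-n,n]$. By
Borel--Cantelli, almost surely none of these events occurs once $n$ is large.

Now let $\rho_{n+1}<r\le\rho_n$. Then $|r^\beta-\rho_n^\beta|\lesssim r^3$. By
\eqref{eq:width} and \eqref{eq:levy}, for small $r$ the points
$B(\mu_{m,k}(r^\beta))$ and $B(\mu_{m,k}(\rho_n^\beta))$ differ by at most $r$.
If $r\le|U|\le1$ and $U$ meets $B([0,1])$, its $r$-neighbourhood lies in one of
the above intervals $U'$, with $|U'|\le7|U|$. Hence
$\nu_{r^\beta,J}(U)\le\nu_{\rho_n^\beta,J}(U')
\lesssim\log(1/r)\,\psi_{r^\beta,J}(|U|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:A}}

\begin{proof}
\emph{Source threshold.}
Let $s=\theta/(3+\theta)$ and $J=\lceil r^{-s}\rceil$, so that
$J^{-3}\asymp r^{\theta(1-s)}$. Each cluster $\{\mu_{m,k}:|k|\le2m\}$ has
diameter at most $r$, and the clusters with $m>J$ lie in $[0,CJ^{-3}]$. By
\eqref{eq:cover}, $S^s_{r,\theta}(\mathcal E_{r^\beta})\lesssim Jr^s+1\lesssim1$.
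By \eqref{eq:sep}, the uniform measure on $\{\mu_{m,J}:J\le m<2J\}$ gives an
admissible $U$ mass $\lesssim J^{-1}+|U|J^3\lesssim|U|^s$. Now apply
\eqref{eq:mass} and \eqref{eq:critical}.

\smallskip\noindent\emph{The image exponent.}
Define $s\in(0,2/3)$ and $u$ by
\begin{equation}\label{eq:balance}
 u=\frac{2\theta(1-s)}3=\min\left\{s,\frac{\beta s}{2-3s}\right\}.
\end{equation}
The middle expression decreases in $s$ and the last increases. Comparing them
at $0$ and $2/5$ shows that there is a unique solution, and that
$s/2\le u\le s\le2/5$. If $\beta=2$, or if $s\ge1/3$, the minimum equals $s$.
So $s=2\theta/(3+2\theta)$ when $\beta=2$ or $\theta\ge3/4$. If $\beta=1$ and
$\theta<3/4$, then $s<1/3$ and the minimum is less than $s$. In this case
$s>2\theta/(3+2\theta)$, and $s$ is the smaller root of
$6\theta s^2-(3+10\theta)s+4\theta$. In all cases $s=D^{(\beta)}(\theta)$.

Put $J=\lceil r^{-u}\rceil$, so that $J^{-3/2}\asymp r^{\theta(1-s)}$. We work
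on the event where \eqref{eq:levy} and Lemma~\ref{lem:occupation} hold. This
event does not depend on $\theta$.

\smallskip\noindent\emph{Upper bound.}
Let $J_0=\lceil r^{-s/2}\rceil\le J$. Cover the images of the $O(J_0^2)$
eigenvalues with $m\le J_0$, and of the exceptional values, individually at
total cost $O(1)$. Up to a factor $O(\log(1/r))$, the image of cluster $m\le J$
has diameter at most $r^{\beta/2}m^{-3/2}$, and the image of the union of the
clusters with $m>J$ has diameter at most $J^{-3/2}$. Apply \eqref{eq:cover} to
this union and to each cluster with $J_0<m\le J$:
\[
 \frac{S^s_{r,\theta}(B(\mathcal E_{r^\beta}))}{\log(1/r)}\lesssim
 1+Jr^s+r^{\beta s/2}J^{1-3s/2}+r^{\beta/2}J_0^{-1/2}r^{-3u/2}.
\]
The two middle terms are bounded by \eqref{eq:balance}. The last is at most
$r^{1/2+s/4-3s/2}\le1$.

\smallskip\noindent\emph{Lower bound.}
Let $r\le\ell\le r^\theta$. Then $J^{-2}\le r^s\le\ell^s$ and
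$\ell J^{3/2}\lesssim\ell r^{-\theta(1-s)}\le\ell^s$. If $u=s$, the middle term
of $\psi_{r^\beta,J}(\ell)$ is at most $J^{-1}\le\ell^s$. Otherwise
$u(2-3s)=\beta s$, and $\min\{1,x\}\le x^s$ bounds that term by
$\ell^sr^{-\beta s/2}J^{3s/2-1}\le\ell^s$. Thus
$\psi_{r^\beta,J}(\ell)\lesssim\ell^s$. Lemma~\ref{lem:occupation} and
\eqref{eq:mass} give $S^s_{r,\theta}(B(\mathcal E_{r^\beta}))\gtrsim1/\log(1/r)$,
and \eqref{eq:critical} completes the proof.
\end{proof}

\part{Cantor sets with delayed contractions}
\section{The entropy formula}

\subsection{Normalization and finite reduction}

Almost everywhere, $L_f'(t)=\lambda+c\beta(f(t)-f(\beta t))\in[a,b]$. Replacing
$f$ by $f(t_*\,\cdot)$ replaces $A_f$ and $L_f$ by $t_*^{-1}A_f(t_*\,\cdot)$ and
$t_*^{-1}L_f(t_*\,\cdot)$. We may therefore rescale the right end of the window
to one. This gives
\begin{equation}\label{eq:normalized}
 d_\theta=\sup_{f:[0,1]\to[0,1]}\ \min_{\tau\le t\le1}\frac{A_f(t)}{L_f(t)},
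 \qquad\text{where }L_f(\tau)=\theta L_f(1).
\end{equation}
The initial time $\tau$ satisfies $\theta a/b\le\tau\le\theta b/a$. We use this
normalized form everywhere except in Section~\ref{sec:types}.

\begin{lemma}[Attainment and piecewise analyticity]\label{lem:finite}
The supremum in \eqref{eq:normalized} is attained. On each interval $[\eps,1]$,
the function $d_\theta$ is analytic outside a finite set.
\end{lemma}

\begin{proof}
Choose $n\ge1$ with $\beta^n\le\eps a/b$. For $\theta\ge\eps$ and any $f$, write
$\tau=\beta^j\xi$ with $0\le j<n$ and $\beta\le\xi\le1$. The nodes
\[
 1\ge\xi\ge\beta\ge\beta\xi\ge\dots\ge\beta^n\xi\ge\beta^{n+1}>0
\]
cut $[0,1]$ into $2n+3$ cells, and multiplication by $\beta$ maps each cell in
$[\tau,1]$ onto a cell. Replace $f$ by its mean on every cell. At the nodes in
$[\tau,1]$ this preserves $L_f$, and by Jensen's inequality it does not decrease
$A_f$. Both functions become affine between these nodes, so their ratio is
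minimized at a node.

Hence $d_\theta$ is the supremum of
$\min\{A_f(t)/L_f(t):t=\beta^i\text{ or }\beta^i\xi,\ 0\le i\le j\}$ over $j$,
$\xi$, and the $2n+3$ cell values, subject to $L_f(\beta^j\xi)=\theta L_f(1)$.
This is a continuous function on a compact set, so the supremum is attained.
The objective and the constraint are built from rational functions and
logarithms. The graph of $d_\theta$ over $[\eps,1]$ is therefore definable in
$\R_{\mathrm{an},\exp}$. By analytic cell decomposition \cite{DM}, a function of
one variable definable in this structure is analytic outside a finite set.
\end{proof}

\subsection{Type classes}\label{sec:types}

\begin{proof}[Proof of Theorem~\ref{main:B}\textup{(i)}]
Let $N=\log(1/r)$ and $Q=\lceil\sqrt N\rceil$. Only times $t\le1/a$ matter.
Cover the first $N/a$ digit positions by $O(Q)$ consecutive blocks of length
$Q$. A \emph{type} prescribes the number of ones in each block, so there are
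$(Q+1)^{O(Q)}=e^{o(N)}$ types. We identify a type with the step profile $g$
whose value on $((i-1)Q/N,iQ/N]$ is the frequency of ones in block $i$, and
which is zero after the last block.

Choose the blocks independently and uniformly among those with the prescribed
counts, and continue with zeros. This defines a probability measure $\mu_g$ on
$E$. If $\omega$ is a prefix of length $\lfloor Nt\rfloor$ of a word of type
$g$, then, uniformly in $g$, $\omega$, and $t\le1/a$,
\begin{equation}\label{eq:type}
 |I_\omega|=e^{-NL_g(t)+o(N)},\qquad \mu_g(I_\omega)=e^{-NA_g(t)+o(N)}.
\end{equation}
The first estimate follows from $S_k(\omega)=N\int_0^{k/N}g+O(Q)$. For the
second, use $\log\binom Qk=Qh(k/Q)+O(\log Q)$ on complete blocks. An incomplete
block changes the mass by a factor between $2^{-Q}$ and $1$.

\smallskip\noindent\emph{Upper bound.}
For each type $g$, choose $t$ with $\theta\le L_g(t)\le1$ and
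$A_g(t)\le d_\theta L_g(t)$. Put $\rho=r^{L_g(t)}\in[r,r^\theta]$. By
\eqref{eq:type}, the words of type $g$ have at most $\rho^{-d_\theta}e^{o(N)}$
prefixes of length $\lfloor Nt\rfloor$. Each corresponding interval is covered
by $e^{o(N)}$ intervals of length $\rho$. Summing over types gives
$S^{d_\theta}_{r,\theta}(E)\le e^{o(N)}$.

\smallskip\noindent\emph{Lower bound.}
Let $f$ be a maximizer. Round its block means down to multiples of $1/Q$ to
obtain a type $g$. Uniformly on $[0,1/a]$, we have $L_g=L_f+o(1)$ and, by
Jensen's inequality and uniform continuity of $h$, $A_g\ge A_f-o(1)$. An
admissible $U$ has length $r^{L_f(t)}$ for some $t$ with $\theta\le L_f(t)\le1$.
By \eqref{eq:type}, it meets at most $e^{o(N)}$ intervals of generation
$\lfloor Nt\rfloor$ that have positive mass. Each has mass at most
$e^{-NA_f(t)+o(N)}\le|U|^{d_\theta}e^{o(N)}$. So \eqref{eq:mass} gives
$S^{d_\theta}_{r,\theta}(E)\ge e^{-o(N)}$, and \eqref{eq:critical} applies.
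\end{proof}

\section{The endpoint rate and the analytic branch}

\subsection{The Hausdorff endpoint}

We use the elementary inequalities
\begin{equation}\label{eq:quadratic}
 c-4x^2\le h(\tfrac12+x)\le c-2x^2\qquad(|x|\le\tfrac12).
\end{equation}

\begin{proposition}[Endpoint rate]\label{prop:rate}
We have $d_\theta-d_0\gtrsim(\log(e/\theta))^{-2}$ for $0<\theta\le1$, and
$d_\theta-d_0\lesssim(\log(1/\theta))^{-2}$ as $\theta\downarrow0$.
\end{proposition}

\begin{proof}
\emph{Lower bound.}
Take $f(t)=\frac12-\kappa t^\eta$, where $\eta=1/\log(e/\theta)\le1$ and
$0<\kappa\le\frac12$. Then
\[
 A_f(t)\ge(c-4\kappa^2)t,\qquad
 L_f(t)=\lambda t-\frac{c\beta\kappa(1-\beta^\eta)}{1+\eta}\,t^{1+\eta}.
\]
We have $1-\beta^\eta\ge\eta(1-\beta)$, and
$t^\eta\ge(\theta a/b)^\eta\ge a/(eb)$ on $[\tau,1]$. Hence
$A_f(t)-d_0L_f(t)\ge(c_1\kappa\eta-4\kappa^2)t$ on $[\tau,1]$, with a constant
$c_1\in(0,1)$ depending only on $\beta,M$. Take $\kappa=c_1\eta/8$ and use
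$L_f(t)\le\lambda t$.

\smallskip\noindent\emph{Upper bound.}
Let $f$ be a maximizer, $\alpha=d_\theta-d_0>0$, and let $\frac12+z_j$ be the
mean of $f$ on $[0,\beta^j]$. If $\beta^j\ge\tau$, then Jensen's inequality,
\eqref{eq:quadratic}, and $A_f(\beta^j)\ge d_\theta L_f(\beta^j)$ give
\[
 c-2z_j^2\ge d_\theta\{\lambda+c\beta(z_j-z_{j+1})\}.
\]
Since $d_\theta c\beta\le1\le\lambda$, it follows that
$1\ge z_{j+1}-z_j\ge\Delta:=\alpha+z_j^2$. For $z_j\le x\le z_j+\Delta$ we have
$\alpha+x^2\le\alpha+2z_j^2+2\Delta^2\le4\Delta$. Thus $[z_j,z_{j+1}]$
contributes at least $1/4$ to
$\int_\R(\alpha+x^2)^{-1}\dd x=\pi/\sqrt\alpha$. These intervals do not
overlap, and there are at least $\log(a/(b\theta))/\log(1/\beta)$ of them. This
proves the bound.
\end{proof}

\subsection{A problem in two variables}

Let $D$ be the positive solution of
\[
 \lambda D=\beta\log(1+e^{c(1-\beta)D})+(1-\beta)\log(1+e^{-c\beta D}).
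\]
It exists and is unique because the right side equals $c$ at $0$ and has
derivative less than $c<\lambda$. With $\logit x=\log(x/(1-x))$, define
$q<\frac12<p$ by $\logit p=c(1-\beta)D$ and $\logit q=-c\beta D$. The Bernoulli
relative entropy is $\KL(x\|y)=-h(x)-x\logit y-\log(1-y)$. It is strictly convex
in $x$, nonnegative, and zero only at $x=y$. Substituting this expression gives,
for every profile,
\begin{equation}\label{eq:KL}
 DL_f(t)-A_f(t)=\int_0^{\beta t}\KL(f\|p)+\int_{\beta t}^t\KL(f\|q).
\end{equation}
For $(z,v)\in[0,1]^2$ put
\[
 \Lambda=\lambda+c\beta(v-z),\qquad
 X=\frac{\beta\KL(z\|q)}\Lambda,\qquad
 Y=\frac{\beta\KL(z\|p)+\KL(v\|q)}\Lambda.
\]
The same substitution shows that $D+X-Y=h(v)/\Lambda$. Define
\[
 \widehat d_\theta=D-(1-\theta)\min_{[0,1]^2}\max\{X/\theta,Y\},
 \qquad0<\theta<1.
\]

\begin{lemma}[The two-variable problem]\label{lem:two}
The minimum is attained at a single point $(z_\theta,v_\theta)$, and
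$X=\theta Y$ there. The function $\widehat d_\theta$ is analytic, strictly
increasing, and strictly concave on $(0,1)$. Moreover,
$\limsup_{\theta\downarrow0}\widehat d_\theta<d_0$.
\end{lemma}

\begin{proof}
For $0<w<1$ let $\phi(w)=\min\{wX+(1-w)Y\}$. This is positive because $X$ and
$Y$ have no common zero. For real $y$, the function $H=\Lambda(wX+(1-w)Y-y)$ of
$(z,v)$ has positive definite Hessian in the open square, and is minimized at
\begin{equation}\label{eq:logit}
 \logit z=\logit p-c(Dw+y),\qquad\logit v=\logit q+\frac{c\beta y}{1-w}.
\end{equation}
Its minimum is analytic in $(w,y)$, has $y$-derivative $-\Lambda<0$, and
vanishes exactly when $y=\phi(w)$. Therefore $\phi$ is analytic, and
$wX+(1-w)Y$ has a unique minimizer $\zeta(w)$, given by \eqref{eq:logit} with
$y=\phi(w)$. This minimum is nondegenerate, since the Hessian there is that of
$H$ divided by $\Lambda$.

Write $X(w),Y(w)$ for the values at $\zeta(w)$. Stationarity gives
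$wX'+(1-w)Y'=0$, and so $\phi'=X-Y$. Then $(\logit z)'=-ch(v)/\Lambda\ne0$, so
$\zeta'\ne0$. For fixed $w_0$, the function $w_0X(w)+(1-w_0)Y(w)$ thus has
positive second derivative at $w_0$. Its first derivative is $(w_0-w)(X'-Y')$.
Hence $X'<Y'$, which with stationarity means $X'<0<Y'$.

Each of $X$ and $Y$ has a zero in the square, so $\phi\to0$ at both ends of
$(0,1)$. Thus $Y(w)\to0$ as $w\downarrow0$ and $X(w)\to0$ as $w\uparrow1$. It
follows that $X/Y$ maps $(0,1)$ onto $(0,\infty)$ with negative derivative. Let
$w_\theta$ be the analytic solution of $X(w)=\theta Y(w)$.

For every $w$ and every point of the square,
\[
 \max\{X/\theta,Y\}\ge\frac{wX+(1-w)Y}{w\theta+1-w}
 \ge\frac{\phi(w)}{1-(1-\theta)w}.
\]
When $w=w_\theta$, equality holds throughout at $\zeta(w_\theta)$ and nowhere
else. This proves the first assertion and gives
\[
 D-\widehat d_\theta=(1-\theta)Y(w_\theta)
 =\max_{0<w<1}\frac{(1-\theta)\phi(w)}{1-(1-\theta)w}.
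\]
The middle expression is analytic. The last is an attained maximum of strictly
decreasing, strictly convex functions of $\theta$, so it has both properties.

Finally, at $(z_\theta,v_\theta)$ we have
$\widehat d_\theta=D+X-Y=h(v_\theta)/\Lambda$, and $v_\theta>q$ by
\eqref{eq:logit}. As $\theta\downarrow0$, $X=\theta Y\to0$ forces
$z_\theta\to q$. Since $q<\frac12$,
\[
 \limsup_{\theta\downarrow0}\widehat d_\theta
 \le\max_{q\le v\le1}\frac{h(v)}{\lambda+c\beta(v-q)}<\frac c\lambda.\qedhere
\]
\end{proof}

\subsection{The four-step optimizer}

\begin{lemma}[Localization]\label{lem:local}
If $A_f(t)>d_0L_f(t)$ for $t=\beta$ and $t=1$, then $L_f(\beta)<\theta_*L_f(1)$.
\end{lemma}

\begin{proof}
Since $A_f(t)\le ct$, we have $L_f(\beta)<\lambda\beta$ and
$x:=\lambda-L_f(1)>0$. Also
$x=c\int_0^1(\mathbf1_{[0,\beta]}-\beta)(f-\frac12)$. By Cauchy--Schwarz and
\eqref{eq:quadratic},
\[
 x^2\le c^2\beta(1-\beta)\int_0^1(f-\tfrac12)^2
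 \le\tfrac12c^2\beta(1-\beta)(c-A_f(1))\le\tfrac12c^2\beta(1-\beta)d_0x.
\]
Thus $x\le2\chi\lambda$, and $\theta_*L_f(1)\ge\lambda\beta>L_f(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}\textup{(ii)--(iv)}]
\emph{Two endpoint inequalities.}
Take any profile $f$ and any $\tau\in[\beta,1)$, and put
$\vartheta=L_f(\tau)/L_f(1)$. Let $z$ and $v$ be the means of $f$ on
$(\beta\tau,\beta)$ and $(\tau,1)$. Then
\begin{equation}\label{eq:length}
 (1-\vartheta)L_f(1)=L_f(1)-L_f(\tau)=(1-\tau)\Lambda.
\end{equation}
Apply \eqref{eq:KL} at $t=\tau$ and $t=1$. Discard the integrals outside these
two intervals, and use Jensen's inequality on them. With \eqref{eq:length}, this
gives
\begin{equation}\label{eq:ends}
 \frac{A_f(\tau)}{L_f(\tau)}\le D-(1-\vartheta)\frac X\vartheta,\qquad
 \frac{A_f(1)}{L_f(1)}\le D-(1-\vartheta)Y.
\end{equation}
Equality holds in the second inequality exactly when, almost everywhere,
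\begin{equation}\label{eq:four}
 f=p,\ z,\ q,\ v\quad\text{on}\quad
 (0,\beta\tau),\ (\beta\tau,\beta),\ (\beta,\tau),\ (\tau,1),
\end{equation}
respectively. In that case it also holds in the first.

\smallskip\noindent\emph{Upper bound.}
Let $\theta_*\le\theta<1$, and let $f$ be a maximizer with initial time $\tau$.
If $\tau\le\beta$, then $d_\theta>d_0$ and Lemma~\ref{lem:local} give
$\theta\le L_f(\beta)/L_f(1)<\theta_*$, which is false. So $\tau>\beta$, and
\eqref{eq:ends} gives $d_\theta\le\widehat d_\theta$. In particular
$\widehat d_\theta>d_0$.

\smallskip\noindent\emph{Attainment and uniqueness.}
For $\beta\le\tau\le1$, let $f_\tau$ be the profile \eqref{eq:four} with
$(z,v)=(z_\theta,v_\theta)$, and put
$\vartheta(\tau)=L_{f_\tau}(\tau)/L_{f_\tau}(1)$. Suppose that
$\vartheta(\beta)\ge\theta$. The equalities in \eqref{eq:ends} then make both
ratios for $f_\beta$ at least $\widehat d_\theta>d_0$, and
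Lemma~\ref{lem:local} gives $\vartheta(\beta)<\theta_*$, a contradiction. Hence
$\vartheta(\beta)<\theta<\vartheta(1)$, and $\vartheta(\tau)=\theta$ for some
$\tau\in(\beta,1)$. This $\tau$ is unique, because the equation
$(1-\theta)L_{f_\tau}(1)=(1-\tau)\Lambda$ is affine in $\tau$ and fails at
$\tau=1$.

For this profile, $A_{f_\tau}$ and $L_{f_\tau}$ are affine on $[\tau,1]$, and
their ratio is $\widehat d_\theta$ at both ends. Thus
$d_\theta=\widehat d_\theta$. By \eqref{eq:ends} and Lemma~\ref{lem:two}, any
maximizer has $(z,v)=(z_\theta,v_\theta)$ and equality in the second
inequality. It is therefore this $f_\tau$. Lemma~\ref{lem:two} now gives the
rest of (iii).

\smallskip\noindent\emph{The remaining assertions.}
The function $d_\theta$ is nondecreasing on $(0,1]$ and strictly increasing on
$(\theta_*,1)$. So $d_\theta<d_1=\dim_BE$ for $\theta<1$, and
Proposition~\ref{prop:rate} completes (ii). Lemma~\ref{lem:finite} is the first
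half of (iv). If $d_\theta$ were analytic on $(0,1)$, it would equal
$\widehat d_\theta$ there by the identity theorem. This is impossible, since
$\widehat d_\theta<d_0<d_\theta$ for small $\theta$.
\end{proof}

\part{Projections of measures}
\section{Preservation of intermediate dimensions}\label{sec:measures}

\subsection{Dimensions of measures}

Normalize $\mu$ to be a probability measure, let $K$ be its support, and let
$B(x,u)$ denote a closed ball. Following \cite{AMT}, consider the condition
\begin{equation}\label{eq:condition}
 \text{every $x\in K$ has a radius $u\in[r,r^\theta]$ with }
 \mu(B(x,u))\ge c_0u^s.
\end{equation}
Then $\udim_\theta\mu$ is the infimum of the $s\ge0$ for which, with some
$c_0>0$, this holds for all small $r$. For $\ldim_\theta\mu$, it is required
only along a sequence $r\downarrow0$. The hypothesis $\dim_{qA}\mu\le m$
\cite{HHT} says that for every $\eta>0$ there are $C>0$ and $R_*\in(0,1)$ with
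\begin{equation}\label{eq:qA}
 \mu(B(x,R))\le C(R/u)^{m+\eta}\mu(B(x,u))
 \qquad(x\in K,\ 0<u\le R^{1+\eta},\ R<R_*).
\end{equation}
By compactness, $\inf_{x\in K}\mu(B(x,u))>0$ for each $u>0$. So for integers
$1\le i\le j$ the following quantity is finite:
\[
 \Sigma_\mu(i,j)=\sup_{x\in K}\ \min_{i\le k\le j}
 \frac{-\log_2\mu(B(x,2^{-k}))}k.
\]

\begin{lemma}[Dyadic windows]\label{lem:dyadic}
The dimensions $\ldim_\theta\mu$ and $\udim_\theta\mu$ are the lower and upper
limits of $\Sigma_\mu(\lceil\theta j\rceil,j)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $W_j=\{2^{-k}:\theta j\le k\le j\}$. If $2^{-j}\le r<2^{1-j}$, each radius
in $W_j$ can be increased by a factor at most two so as to lie in
$[r,r^\theta]$. If $j=\lfloor\log_2(1/r)-1/\theta\rfloor$, each radius in
$[r,r^\theta]$ can be increased by a factor at most $2^{1+1/\theta}$ so as to
lie in $W_j$. Such increases affect only the constant in \eqref{eq:condition}.
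We may therefore use the windows $W_j$ in both definitions. An arbitrarily small
increase of $s$ then absorbs $c_0$.
\end{proof}

\subsection{One ball and all windows}

\begin{lemma}[Mean mass of a projected ball]\label{lem:ball}
If $\dim_{qA}\mu\le m$ and $\eps>0$, then
\[
 \int\mu_V(B(P_Vx,u))\dd\gamma(V)\lesssim_\eps u^{-\eps}\mu(B(x,u))
 \qquad(x\in K,\ 0<u\le1/2).
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta(m+1+\eta)\le\eps/2$. For $u\le R<R_*$, apply
\eqref{eq:qA} with inner radius $u^{1+\eta}$ to get
\[
 \mu(B(x,R))\lesssim u^{-\eps/2}(R/u)^m\mu(B(x,u)).
\]
Since $\inf_K\mu(B(x,R_*/2))>0$, this holds for all $R\ge u$, with a larger
constant. Recall that $\gamma\{V:|P_Vz|\le u\}\lesssim(u/|z|)^m$
\cite[Lemma~3.11]{Mattila}. By Fubini's theorem, the integral is thus at most a
constant times $\sum_{i\ge0}2^{-im}\mu(B(x,2^iu))$, where only the
$O(\log(1/u))$ annuli meeting $K$ are counted. Each term is
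$\lesssim u^{-\eps/2}\mu(B(x,u))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Choose $x_{ij}\in K$ attaining the supremum in $\Sigma_\mu(i,j)$ to within
$1/j$, and put
\[
 Z_\eps(V)=1+\sum_{1\le i\le k\le j}2^{-2\eps j}\,
 \frac{\mu_V(B(P_Vx_{ij},2^{-k}))}{\mu(B(x_{ij},2^{-k}))}.
\]
By Lemma~\ref{lem:ball},
$\int Z_\eps\dd\gamma\lesssim_\eps\sum_jj^22^{-\eps j}<\infty$. So almost every
$V$ has $Z_\eps(V)<\infty$ for all rational $\eps>0$. Fix such a $V$. The support
of $\mu_V$ is $P_VK$, and $\mu_V(B(P_Vx,u))\ge\mu(B(x,u))$. This gives the first
inequality below, and testing at $P_Vx_{ij}$ gives the second:
\[
 \Sigma_\mu(i,j)\ge\Sigma_{\mu_V}(i,j)\ge
 \Sigma_\mu(i,j)-\frac1j-\frac{2\eps j+\log_2Z_\eps(V)}i.
\]
For any $\theta\in(0,1]$, take $i=\lceil\theta j\rceil$, let $j\to\infty$, and
then let $\eps\downarrow0$. Lemma~\ref{lem:dyadic} gives both equalities.
\end{proof}

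\section{Further questions}

Lemma~\ref{lem:occupation} relies on independent increments. Does it hold for
fractional Brownian motion? Together with polynomial continuity of a family in
$r$, this would give lower bounds at all real scales for other cluster families
in \cite{ZZZZ}. For the Cantor sets, the two-variable reduction needs
$\tau\ge\beta$, and it does not describe the optimizer beyond the first
transition.

\appendix
\section{The unperturbed eigenvalues}\label{app:relu}

By the Funk--Hecke formula, $T$ acts on harmonics of degree $\ell$ by
$\frac12\int_{-1}^1\mathcal KP_\ell$. Put
\[
 g_0=(1-t^2)^{-1/2},\qquad g_1=(1-t^2)^{1/2},\qquad g_2=t\arcsin t.
\]
Then $\mathcal K=t+(g_1+2g_2)/\pi$. The odd part $t$ contributes $1/3$ in degree
one and nothing else. The Legendre operator $\mathcal Lg=-((1-t^2)g')'$
satisfies
\[
 \mathcal Lg_1=2g_1-g_0,\qquad\mathcal Lg_2=2g_2-3g_1+g_0.
\]
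Write $\widehat g=\int_{-1}^1gP_{2m}$ and $n=2m(2m+1)$. Integration by parts,
with vanishing boundary terms, gives
\[
 (n-2)\widehat g_1=-\widehat g_0,\qquad
 (n-2)\widehat g_2=\widehat g_0-3\widehat g_1.
\]
The classical expansion
$P_\ell(\cos\varphi)=\sum_{j=0}^\ell c_jc_{\ell-j}\cos((\ell-2j)\varphi)$, with
$c_j=4^{-j}\binom{2j}j$ \cite[\S18.5]{DLMF}, shows that $\widehat g_0=\pi c_m^2$.
Hence
\[
 a_m=\frac{c_m^2}2\,\frac{n+4}{(n-2)^2}.
\]
In particular $a_0=1/2$ and $a_1=5/64$. The last fraction decreases for $n>2$,
while $c_m^2\asymp1/(m+1)$ and $c_{m+1}/c_m=1-1/(2m+2)$. This proves
\eqref{eq:am}.

\begin{thebibliography}{99}
\bibitem{AMT} N.~E. Angelini, U.~M. Molter, and J.~M. Tejada,
\emph{Intermediate dimensions of measures: interpolating between Hausdorff and
Minkowski dimensions}, J. Math. Anal. Appl. \textbf{555} (2026), 130039.
\bibitem{BBFLX} S.~Baker, A.~Banaji, D.-J. Feng, C.-K. Lai, and Y.~Xiong,
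\emph{Distinct dimensions for attractors of bi-Lipschitz iterated function
systems}, arXiv:2509.22084.
\bibitem{BK} A.~Banaji and I.~Kolossv\'ary, \emph{Intermediate dimensions of
Bedford--McMullen carpets with applications to Lipschitz equivalence}, Adv.
Math. \textbf{449} (2024).
\bibitem{BM} A.~Bietti and J.~Mairal, \emph{On the inductive bias of neural
tangent kernels}, Advances in Neural Information Processing Systems \textbf{32}
(2019).
\bibitem{BFF} S.~A. Burrell, K.~J. Falconer, and J.~M. Fraser, \emph{Projection
theorems for intermediate dimensions}, J. Fractal Geom. \textbf{8} (2021),
95--116.
\bibitem{Dinkelbach} W.~Dinkelbach, \emph{On nonlinear fractional programming},
Management Sci. \textbf{13} (1967), 492--498.
\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field
with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.
\bibitem{Falconer} K.~J. Falconer, \emph{Intermediate dimension of images of
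sequences under fractional Brownian motion}, arXiv:2108.12306.
\bibitem{FFK} K.~J. Falconer, J.~M. Fraser, and T.~Kempton, \emph{Intermediate
dimensions}, Math. Z. \textbf{296} (2020), 813--830.
\bibitem{FFS} K.~J. Falconer, J.~M. Fraser, and P.~Shmerkin, \emph{Assouad
dimension influences the box and packing dimensions of orthogonal projections},
J. Fractal Geom. \textbf{8} (2021), 247--259.
\bibitem{FH} K.~J. Falconer and J.~D. Howroyd, \emph{Packing dimensions of
projections and dimension profiles}, Math. Proc. Cambridge Philos. Soc.
\textbf{121} (1997), 269--286.
\bibitem{FP} P.~J. Fitzsimmons and J.~Pitman, \emph{Kac's moment formula and the
Feynman--Kac formula for additive functionals of a Markov process}, Stochastic
Process. Appl. \textbf{79} (1999), 117--134.
\bibitem{HHT} K.~E. Hare, K.~G. Hare, and S.~Troscheit, \emph{Quasi-doubling of
self-similar measures with overlaps}, J. Fractal Geom. \textbf{7} (2020),
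233--270.
\bibitem{Kato} T.~Kato, \emph{On the upper and lower bounds of eigenvalues}, J.
Phys. Soc. Japan \textbf{4} (1949), 334--339.
\bibitem{Kaufman} R.~Kaufman, \emph{Une propri\'et\'e m\'etrique du mouvement
brownien}, C. R. Acad. Sci. Paris \textbf{268} (1969), 727--728.
\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.
\bibitem{MP} P.~M\"orters and Y.~Peres, \emph{Brownian Motion}, Cambridge
University Press, 2010.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
Chapters~14 and~18, \url{https://dlmf.nist.gov}.
\bibitem{ZZZZ2} S.~Zang, Yingyu Zhao, Yunhao Zhao, and C.~Zhou, \emph{Sharp
projection bounds for intermediate dimensions of measures}, arXiv:2610.32808.
\bibitem{ZZZZ} Yunhao Zhao, Yingyu Zhao, C.~Zhou, and S.~Zang,
\emph{Intermediate coverings, random images, and projections},
arXiv:2610.11680.
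\end{thebibliography}

\end{document}
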